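\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\mathcal R}

\begin{document}

\title{Phase transitions as shocks for arbitrary entropy:\\ the Maxwell rule and critical points of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the energy balance equation for an arbitrary smooth entropy and any number of order parameters, regularised by a small gradient term in the entropy. We show that the zero diffusion limit obeys the Maxwell rule if and only if the gap between the free energy and its convex envelope never decreases on cooling. This holds for the Redlich--Kwong gas and fails for the Dieterici gas. Near a critical point of any finite order, we prove that the solution agrees with a mean field partition function to within $o(\e)$, where $\e$ is the size of the diffusion. The necessary and sufficient condition for this is an Einstein relation along the degenerate directions, and it is automatic when there is only one such direction. The equation of state at every singularity $A_{2k-1}$ is then given by a generalised Pearcey integral.
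\end{abstract}

\tableofcontents

\section{Introduction}

The equilibrium states of a fluid are described by a Gibbs potential $\Phi$, which depends on the temperature $T$ and on a vector $P\in\R^d$ of intensive variables. It obeys the balance law
\begin{equation}\label{law}
d\Phi=-S\,dT+V\cdot dP .
\end{equation}
For $d=1$, $P$ is the pressure and $V$ the volume. Further components describe mixtures or external fields. Once the entropy $S$ is given as a function of $T$ and $V$, the law \eqref{law} is a first order PDE for $\Phi$.

De Nittis and Moro \cite{DM} showed that for one order parameter and a separable entropy this PDE leads to equations of hydrodynamic type, whose characteristics give the equation of state. They identified critical points with gradient catastrophes and the Maxwell rule with shock fitting. They also integrated several non-separable cases, and suggested that an entropy depending on derivatives of $V$ would give a diffusive description of the transition. This picture raises two questions.

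The first is whether diffusion actually selects the Maxwell shock. For a separable entropy it does, by Hopf's formula \cite{Hopf,BE,LR}. For a general entropy the Hamiltonian depends on time, and Hopf's formula can fail. Sufficient conditions for its validity are given in \cite{HN}. The local admissibility inequality for a shock goes back to Oleinik \cite{Ol}; see \cite{Be} for several dimensions.

The second question concerns the equation of state near a critical point. For a generic catastrophe and linear diffusion, Il'in \cite{Il} found that the profile is given by the Pearcey integral. Dubrovin and Elaeva \cite{DE} conjectured the same for nonlinear diffusion, and Moro \cite{Mo} based a description of phase diagrams on this conjecture. Recent rigorous results treat nondegenerate shock formation in one space dimension. They cover systems up to the time of the catastrophe \cite{ACG}, and scalar equations with linear viscosity beyond it \cite{BCS,WYZ}. For the higher singularities $A_{2k-1}$ and linear viscosity, Zakharov \cite{Z1} constructed asymptotic solutions with a small residual; see also \cite{Z2} for the multidimensional Burgers equation. Finally, there are special models whose equation is linearised exactly by a partition function \cite{BM,GLM,AGL}.

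Here we address both questions without separability or integrability, for every $d$ and every smooth positive diffusion matrix. Theorem~\ref{thm1} gives a necessary and sufficient condition for the Maxwell rule to be selected, and a lower bound for the error when it is not. One of the examples in \cite{DM} turns out to violate the condition. Our main result is Theorem~\ref{thm2}. It shows that the partition function formula of the integrable models remains valid, up to $O(\e^{1+\gamma})$, on both sides of a critical point of any finite order and any corank, exactly when an Einstein relation holds. To our knowledge, this gives the first proof of universality at degenerate catastrophes for nonlinear diffusion, and the first for general Hamiltonians in several variables.

Section~\ref{s2} introduces the diffusive equation and its basic estimates. Section~\ref{s3} treats the Maxwell rule and tests the criterion on classical gases. The partition function formula is proved in Section~\ref{s4}, and the universal profiles are derived from it in Section~\ref{s5}. Section~\ref{s6} lists what remains open.

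\section{Equations of state with diffusion}\label{s2}

Let $t=T_0-T\in[0,t_*]$ measure the cooling from a temperature $T_0$. Let $V$ range over a compact convex set $K\subset\R^d$ with nonempty interior. The free energy $F(t,V)$ of the homogeneous state is any smooth function on a neighbourhood of $[0,t_*]\times K$, and the entropy is $S=\partial_tF$. The Maxwell rule prescribes
\begin{equation}\label{maxwell}
\Phi(t,P)=\min_{V\in K}\,[F(t,V)+P\cdot V].
\end{equation}
The convex envelope of $F$ and the \emph{gap} are
\begin{equation}\label{gap}
\bar F(t,V)=\min\sum_i\lambda_iF(t,V_i),\qquad G=F-\bar F\ge0 ,
\end{equation}
where the minimum is over all convex combinations $V=\sum_i\lambda_iV_i$ of points of $K$. A minimising combination is an equilibrium mixture of coexisting phases. The function $\bar F$ is convex and lower semicontinuous in $V$, and uniformly Lipschitz in $t$. One may replace $F$ by $\bar F$ in \eqref{maxwell}, and by Legendre duality
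\begin{equation}\label{dual}
\bar F(t,V)=\sup_P\,[\Phi(t,P)-P\cdot V].
\end{equation}

In the spirit of \cite{DM,Mo}, we add to the entropy a term linear in $\nabla_PV$. Let $B(t,V)$ be a smooth, symmetric, positive definite matrix and let $0<\e\le1$. Writing $u$ for the potential, the law \eqref{law} becomes
\begin{equation}\label{pde}
\Res[u]:=u_t-S(t,\nabla u)-\e\tr\big(B(t,\nabla u)\nabla^2u\big)=0 .
\end{equation}
The equation of state is $V=\nabla u$. For $d=1$ it satisfies $V_t=(S+\e BV_P)_P$, which at $\e=0$ is the conservation law of \cite{DM}.

A \emph{solution} is a continuous function on $[0,t_*]\times\R^d$ which, for $t>0$, is of class $C^{1,2}$, has $\nabla u\in K$ and satisfies \eqref{pde}. For Lipschitz data with gradient in $K$, solutions exist by the standard theory of quasilinear parabolic equations \cite{LSU}. The gradient stays in $K$ because each directional derivative obeys the maximum principle. All results below apply to every solution. The letters $c,C$ denote positive constants independent of $\e$.

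\begin{lemma}\label{basic}
Let $u$ be a solution.
\begin{enumerate}
\item[(i)] Suppose that $u(s,P)\le a+P\cdot V$ for some $s$, $a$, some $V\in K$ and all $P$. Then $u(t,P)\le a+F(t,V)-F(s,V)+P\cdot V$ for $t\ge s$.
\item[(ii)] Suppose that $u(0,\cdot)\ge\Phi(0,\cdot)$ and that $G(t,V)+\omega(t)$ is nondecreasing in $t$ for every $V$, where $\omega$ is continuous and $\omega(0)=0$. Then $u\ge\Phi-\omega-C\sqrt\e$.
\item[(iii)] If $u(0,\cdot)$ is concave, so is $u(t,\cdot)$ for every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\chi=\theta e^{Lt}(1+|P|^2)$, so that $|\nabla\chi|\le\chi$ and $\nabla^2\chi\le2\chi I$. In each case $L$ is large and independent of $\theta$, and we let $\theta\to0$ at the end. The extrema below are attained because $u$ grows at most linearly.

(i) Let $w$ be the claimed upper bound, and suppose that $u-w-\chi$ has a positive maximum. At that point $t>s$, $|\nabla u-V|\le\chi$, $\nabla^2u\le2\chi I$ and $u_t\ge S(t,V)+L\chi$. But \eqref{pde} gives $u_t\le S(t,V)+C\chi$, which is impossible for $L>C$.

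(ii) Let
\[
\tilde\Phi(t,P)=\min_{V\in K}\big[\bar F(t,V)+\tfrac12\sqrt\e\,|V|^2+P\cdot V\big],
\]
so that $\Phi\le\tilde\Phi\le\Phi+C\sqrt\e$. By strong convexity the minimiser $V(t,P)$ is unique, continuous and equal to $\nabla\tilde\Phi$. The function $\tilde\Phi+|P|^2/(2\sqrt\e)$ is convex in $P$, being a Moreau envelope.

Suppose that $u-\tilde\Phi+\omega+C_1\sqrt\e\,(1+t)+\chi$ has a negative minimum at $(t_0,P_0)$. For $C_1$ large, $t_0>0$. With $V_0=V(t_0,P_0)$, we have at this point $|\nabla u-V_0|\le\chi$ and $\nabla^2u\ge-(\e^{-1/2}+2\chi)I$. Hence \eqref{pde} gives
\[
u_t\ge S(t_0,V_0)-C\chi-C\sqrt\e .
\]
On the other hand, for $t<t_0$ and $V=V(t,P_0)$, the hypothesis on $G$ gives
\[
\tilde\Phi(t_0,P_0)-\tilde\Phi(t,P_0)\le\bar F(t_0,V)-\bar F(t,V)\le F(t_0,V)-F(t,V)+\omega(t_0)-\omega(t).
\]
Using minimality and letting $t\uparrow t_0$, we get $u_t\le S(t_0,V_0)-C_1\sqrt\e-L\chi$. This is a contradiction for $C_1,L>C$.

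(iii) We adapt the argument of \cite{GGIS}. Let $\ell=\max_K|V|$, $\alpha>0$, and now put $\chi=\theta e^{Lt}(1+|x|^2+|y|^2+|z|^2)$. The function
\[
u(t,x)+u(t,y)-2u(t,z)-\ell\alpha-\frac{\ell}{4\alpha}|x+y-2z|^2-\chi
\]
is negative at $t=0$, since $u(0,\cdot)$ is concave and $\ell$-Lipschitz. At a positive maximum, the gradients of $u$ at $x,y,z$ differ by at most $C\chi$. Moreover, for all vectors $\xi_x,\xi_y,\xi_z$,
\[
\nabla^2u(x)\xi_x\cdot\xi_x+\nabla^2u(y)\xi_y\cdot\xi_y-2\nabla^2u(z)\xi_z\cdot\xi_z
\le\frac{\ell}{2\alpha}|\xi_x+\xi_y-2\xi_z|^2+2\chi\big(|\xi_x|^2+|\xi_y|^2+|\xi_z|^2\big).
\]
Take for these vectors the $j$-th columns of $B^{1/2}(t,\nabla u)$ at the three points. Since $B^{1/2}$ is bounded and Lipschitz, $|\xi_x+\xi_y-2\xi_z|^2\le C\min(1,\chi)^2\le C\chi$. Summing over $j$ and using \eqref{pde}, we obtain
\[
L\chi\le u_t(x)+u_t(y)-2u_t(z)\le C(1+\alpha^{-1})\chi ,
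\]
which is impossible for large $L$. Now let $\theta\to0$, put $z=(x+y)/2$ and let $\alpha\to0$.
\end{proof}

\section{The Maxwell rule and the selection of shocks}\label{s3}

Let $\Phi^\e$ be a solution with $\Phi^\e(0,\cdot)=\Phi(0,\cdot)$.

\begin{theorem}\label{thm1}
We have $\Phi^\e\le\Phi$. For every $\e$, every $s\le t$ and every $V\in K$,
\begin{equation}\label{defect}
\sup_P\,(\Phi-\Phi^\e)(t,P)\ge G(s,V)-G(t,V).
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Phi^\e\to\Phi$ pointwise as $\e\to0$;
\item[(b)] $0\le\Phi-\Phi^\e\le C\sqrt\e$ on $[0,t_*]\times\R^d$;
\item[(c)] $G(t,V)$ is nondecreasing in $t$ for every $V\in K$;
\item[(d)] for $t>0$, every minimising combination in \eqref{gap} satisfies $S(t,V)\ge\sum_i\lambda_iS(t,V_i)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{basic}(i) with $s=0$ and $a=F(0,V)$ gives $\Phi^\e\le\Phi$. Hence $\Phi^\e(s,P)\le\bar F(s,V)+P\cdot V$, and a second application of the lemma gives
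\[
\Phi^\e(t,P)\le F(t,V)-G(s,V)+P\cdot V .
\]
Together with \eqref{dual} this proves \eqref{defect}. If (a) holds, the same inequality holds for $\Phi$, and \eqref{dual} yields $G(s,V)\le G(t,V)$. So (a) implies (c). Lemma~\ref{basic}(ii) with $\omega=0$ shows that (c) implies (b), and (b) implies (a).

Now fix a minimising combination at $(t,V)$ and put $D(s)=F(s,V)-\sum_i\lambda_iF(s,V_i)$. Then $D\le G(\cdot,V)$, with equality at $t$, and (d) says that $D'(t)\ge0$. Under (c) we have $D(s)\le D(t)$ for $s<t$, which gives (d). Under (d) the lower right Dini derivative of the Lipschitz function $G(\cdot,V)$ is nonnegative for $t>0$, which gives (c).
\end{proof}

For $d=1$, condition (d) is Oleinik's chord condition \cite{Ol}, and the rate in (b) is the usual one for vanishing viscosity \cite{CL}. The global form (c) and the bound \eqref{defect} make the criterion easy to test. They do not involve $B$.

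\subsection*{Examples}

\noindent{\bf Separable entropy.} Let $S=S_0(V)+\psi(t)$, with $F(0,\cdot)$ convex. By \eqref{gap}, $G(\cdot,V)$ is a maximum of affine functions of $t$. It is nonnegative and vanishes at $t=0$, so it is nondecreasing. We recover Hopf's formula, which covers the hydrodynamic case of \cite{DM}.

\medskip
\noindent{\bf Redlich--Kwong and Peng--Robinson equations.} Condition (d) holds whenever $S$ is concave in $V$. Consider
\[
P=\frac{RT}{V-b}-\frac{\alpha(T)}{q(V)},\qquad V>b,
\]
with $q$ positive and increasing and $\alpha'\le0$. Then $S_V=P_T=R/(V-b)-\alpha'/q$ decreases in $V$, so the Maxwell rule is selected. This covers the van der Waals and Redlich--Kwong gases. It also covers the Peng--Robinson gas in the range where its attraction coefficient decreases with $T$.

\medskip
\noindent{\bf Dieterici equation.} Let
\[
P=\frac{RT}{V-b}\,e^{-a/(RTV)},\qquad T_c=\frac a{4Rb},\qquad T_0>T_c .
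\]
Let $K\subset(b,\infty)$ be any compact interval containing $[3b/2,3b]$. Here we write $F$ and $G$ as functions of $T$. At $T=T_c/2$ we have $P_V>0$ at $V=2b$, so $F$ is strictly concave near that point. Hence $G(T_c/2,2b)\ge g$ for some $g>0$ independent of $K$.

Now take any $T$ with $G(T,2b)>0$. Then $\bar F(T,2b)$ lies on a chord of $F$ with ends $V_1<2b<V_2$ and slope $-P_s$. The graph of $F$ lies above this chord at $2b$, so $P_s$ is at most the mean of $P$ over $[2b,V_2]$. Therefore
\[
0<P_s\le\sup_{V\ge2b}\frac{2RT}{V}e^{-a/(RTV)}\le\frac{2(RT)^2}{ea}.
\]
Since $F$ decreases in $V$,
\[
G(T,2b)=F(T,2b)-F(T,V_1)+P_s(2b-V_1)\le\frac{2b(RT)^2}{ea}.
\]
For small $T$ this is less than $g/2$. By \eqref{defect}, $\sup_P(\Phi-\Phi^\e)\ge g/2$ at such temperatures, whatever $\e$, $B$ and $K$ are. Thus no diffusion of the form \eqref{pde} reproduces the Maxwell rule for the Dieterici gas at low temperature.

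\subsubsection*{Remark 1: Receding coexistence regions}
Condition (c) forces the region $\{G(t,\cdot)>0\}$ to grow on cooling. It therefore fails in any model whose saturated liquid expands on cooling, as water does below its density maximum.

\section{Critical points and the partition function}\label{s4}

Let $0<t_c<t_*$ and let $V_c$ be an interior point of $K$. Put
\[
P_c(t)=-\nabla F(t,V_c),\qquad h(t,V)=F(t,V)-F(t,V_c)+P_c(t)\cdot(V-V_c),
\]
\[
A(t)=\nabla^2F(t,V_c),\qquad N=\ker A(t_c),\qquad Q=\nabla^2S(t_c,V_c),\qquad B_c=B(t_c,V_c).
\]

\begin{definition}\label{crit}
The point $(t_c,V_c)$ is a \emph{critical point of finite order} if $N\ne\{0\}$ and:
\begin{enumerate}
\item[(C1)] for $0\le t<t_c$, $A(t)$ is positive definite and $h(t,V)>0$ for $V\neq V_c$;
\item[(C2)] $h(t_c,V)\ge c|V-V_c|^m$ on $K$, for some $m>2$;
\item[(C3)] $Q$ is negative definite on $N$.
\end{enumerate}
Its \emph{corank} is $\dim N$.
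\end{definition}

Thus $V_c$ is a stable single phase up to $t_c$, where it loses stability at a nonzero rate. We do not require $F$ to be convex before $t_c$. This matters for mixtures, where a critical point typically lies on the edge of a coexistence region that is already present.

To include the deformation parameters of \cite{DM}, we perturb the free energy by a function $f(V)$, which leaves $S$ unchanged. Let $\Phi^\e_f$ be a solution of \eqref{pde} with
\[
\Phi^\e_f(0,P)=\min_{V\in K}\,[F(0,V)+f(V)+P\cdot V].
\]
For $\kappa>0$ we compare it with
\begin{equation}\label{W}
W^\e_f(t,P)=-\e\kappa\log\int_K\exp\Big(-\frac{F(t,V)+f(V)+P\cdot V}{\e\kappa}\Big)\,dV
\end{equation}
in the window
\[
\Omega_\sigma=\{(t,P):\ |t-t_c|\le\e^\sigma,\ |P-P_c(t)|\le\e^\sigma\}.
\]

\begin{theorem}\label{thm2}
Let $(t_c,V_c)$ be a critical point of finite order, and let $G$ be nondecreasing in $t$ on $[0,t_c]$.
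\begin{enumerate}
\item[(a)] Suppose that the Einstein relation
\begin{equation}\label{einstein}
B_c\,\xi\cdot\xi=-\frac\kappa2\,Q\,\xi\cdot\xi\qquad\text{for all }\xi\in N
\end{equation}
holds. Then for every $\sigma\in(0,1/2]$ there are constants $\gamma,C>0$ and numbers $c_\e$ such that
\begin{equation}\label{main}
\sup_{\Omega_\sigma}\big|\Phi^\e_f-W^\e_f-c_\e\big|\le C\e^{1+\gamma}
\end{equation}
for all small $\e$ and all $f$ with $\|f\|_{C^2(K)}\le\e^\sigma$.
\item[(b)] Conversely, suppose that for $\sigma=1/4$ the left side of \eqref{main} is $o(\e)$ for some $c_\e$, uniformly in such $f$. Then \eqref{einstein} holds.
\end{enumerate}
In corank one, \eqref{einstein} holds for exactly one $\kappa>0$, whatever $B$ is.
\end{theorem}

The assumption on $G$ is automatic if $F$ is convex in $V$ up to $t_c$, and in the first two examples of Section~\ref{s3}. The function \eqref{W} does not solve \eqref{pde}. The idea of the proof is that a slight change of $\kappa$ makes it an approximate supersolution or subsolution, even across shocks.

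\subsection*{Normalisation}

Replace $V$ by $V-V_c$ and $P$ by $P-P_c(t)$, and subtract $F(t,V_c)+P\cdot V_c$ from all potentials. This preserves the form of \eqref{pde} and \eqref{W}, replaces $F$ by $h$, and leaves $G$ unchanged. We may therefore assume that $V_c=0$, $P_c=0$ and $F=h$. In particular, $F$ and $S$ vanish to second order at $V=0$. We write $V=V_N+V_\perp$ for the orthogonal splitting along $N$.

\begin{lemma}\label{coercive}
For $0\le t\le t_c$ we have $F(t,V)\ge c|V|^m$ on $K$ and $A(t)\ge c(t_c-t)I$.
\end{lemma}

\begin{proof}
With $\tau=t_c-t$,
\[
F(t,V)=F(t_c,V)-\tau\big[\tfrac12QV\cdot V+O(|V|^3+\tau|V|^2)\big].
\]
By (C3), $QV\cdot V\le-c|V|^2$ in a cone $|V_\perp|\le\theta|V|$. Let $\tau$ and $|V|$ be small. Inside the cone, $F(t,V)\ge F(t_c,V)\ge c|V|^m$. Outside it, $A(t_c)V\cdot V\ge c|V|^2$, so $F(t,V)\ge c|V|^2$. The same two cases, applied to $A(t)=A(t_c)-\tau Q+O(\tau^2)$, give the bound on $A(t)$ for small $\tau$. The remaining values of $(t,V)$ are covered by (C1), (C2) and compactness.
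\end{proof}

\subsection*{Sufficiency of the Einstein relation}

Write $u=\Phi^\e_f$. Fix an even integer $p\ge2m/\sigma$, and set
\[
\rho=\e^{\sigma/(2p)},\qquad r=\rho^{1/m},\qquad\delta=r^{1/4},\qquad\eta=r^{1/8},\qquad t_1=t_c-\delta,\qquad t_2=t_c+\e^\sigma .
\]
Then $\e^\sigma\ll\rho^p\ll\rho\ll r\ll\delta\ll\eta\ll1$, and each ratio is a power of $\e$. Define
\[
K_r=\{|V_N|\le r,\ |V_\perp|\le r\},\qquad F^\pm=F+f\pm|V|^p,\qquad U^\pm(t,P)=\min_{V\in K_r}[F^\pm+P\cdot V].
\]
We work in the cylinder $0\le t\le t_2$, $|P|\le\rho$. All constants below are independent of $f$.

We use the following comparison principle. If $w\in C^{1,2}$ has gradient in $K$, $\Res[w]>0$, and $w\ge u$ on the bottom and side of a cylinder, then $w\ge u$ in the cylinder. Indeed, at a positive maximum of $u-w$ the two gradients agree, and hence $\Res[u]\ge\Res[w]>0$. The same holds with the inequalities reversed.

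\medskip
\noindent{\bf Step 1: Localisation.}
Apply Lemma~\ref{basic}(i) to $u$. Apply Lemma~\ref{basic}(ii) to $u+\e^\sigma$ with $\omega=2\max|S|\,(t-t_c)_+$. This gives
\begin{equation}\label{rough}
|u-\Phi|\le C\e^\sigma\qquad\text{for }t\le t_2 .
\end{equation}
By Lemma~\ref{coercive}, for $t\le t_2$,
\begin{equation}\label{lower}
F,\ F+f\ge c|V|^m-C\e^\sigma\ \text{ on }K,\qquad F^\pm\ge c|V|^m-C\e^\sigma\ \text{ on }K_r .
\end{equation}
All four functions are at most $\e^\sigma$ at $V=0$. After adding $P\cdot V$ with $|P|\le\rho$, each minimiser therefore satisfies $c|V|^m\le\rho|V|+C\e^\sigma$. Since $\rho=r^m$, this implies $|V|\le r/2$. In particular,
\begin{equation}\label{bottom}
U^-(0,P)\le u(0,P)\le U^+(0,P)\qquad\text{for }|P|\le\rho .
\end{equation}

If $|P|=\rho$, the vanishing of the gradient at a minimiser gives $\rho\le C|V|+\e^\sigma$, so $|V|\ge c\rho$. Evaluating at the minimiser for $F^+$ gives $U^+\ge\Phi+c\rho^p-\e^\sigma$. Evaluating at the minimiser for $F$ gives $U^-\le\Phi-c\rho^p+\e^\sigma$. Since $\rho^p=\e^{\sigma/2}$, the bound \eqref{rough} yields
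\begin{equation}\label{side}
\pm(U^\pm-u)\ge c\,\e^{\sigma/2}\qquad\text{for }|P|=\rho,\ t\le t_2 .
\end{equation}
The barriers used below differ from $U^\pm$ by $O(\e/\delta)=o(\e^{\sigma/2})$. Thus \eqref{side} provides the inequality on the side of the cylinder in each case.

\medskip
\noindent{\bf Step 2: Away from the critical temperature.}
For $t\le t_1$ and $V\in K_r$,
\begin{equation}\label{hess}
\nabla^2F^\pm=A(t)+O(r),\qquad A(t)\ge c\delta I .
\end{equation}
Hence the minimiser $V$ defining $U^\pm$ is unique, interior and $C^1$ in $(t,P)$. We have $\nabla U^\pm=V$, $U^\pm_t=S(t,V)$ and $\nabla^2U^\pm=-(\nabla^2F^\pm)^{-1}$. It follows that
\[
\Res[U^\pm]=\e\beta'(t)+O(\e r/\delta^2),\qquad \beta(t)=\int_0^t\tr\big(B(s,0)A(s)^{-1}\big)\,ds=O(1/\delta).
\]
Note that $r/\delta^2=\eta^4$. Comparing $u$ with $U^\pm-\e\beta(t)\pm C\e\eta^4t$, and using \eqref{bottom} and \eqref{side}, we obtain
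\begin{equation}\label{early}
\pm\big(U^\pm-\e\beta(t_1)-u\big)\ge-C\e\eta^4\qquad\text{for }t=t_1,\ |P|\le\rho .
\end{equation}

\medskip
\noindent{\bf Step 3: Passing to partition functions.}
For $\e\kappa/2\le\nu\le2\e\kappa$, let
\[
w^\pm_\nu(t,P)=-\nu\log\int_{K_r}e^{-(F^\pm+P\cdot V)/\nu}\,dV .
\]
The volume of $K_r$ is less than $1$, and $K_r$ contains the ball of radius $\e$ about the minimiser. Therefore
\[
0\le w^\pm_\nu-U^\pm\le C\e|\log\e| .
\]
By H\"older's inequality, $w_\nu^\pm$ is concave in $\nu$. The last bound then shows that its Lipschitz constant in $\nu$ is $O(|\log\e|)$ on $[3\e\kappa/4,3\e\kappa/2]$. Setting $\nu_\pm=\e\kappa/(1\pm\eta)$ and $w^\pm=w^\pm_{\nu_\pm}$, we get
\begin{equation}\label{nu}
w^\pm=w^\pm_{\e\kappa}+O(\e\eta|\log\e|).
\end{equation}

At $t=t_1$, let $V_*$ be the minimiser. By \eqref{hess}, $F^\pm+P\cdot V-U^\pm$ lies between the two quadratic forms
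\[
\tfrac12(1\pm Cr/\delta)\,A(t_1)(V-V_*)\cdot(V-V_*)
\]
on $K_r$. The distance from $V_*$ to $\partial K_r$ is at least $r/2$, which exceeds the Gaussian width $\sqrt{\e/\delta}$ by a negative power of $\e$. Hence
\[
w^\pm_{\e\kappa}(t_1,P)=U^\pm(t_1,P)+q_\e+O(\e r/\delta),\qquad q_\e=\frac{\e\kappa}2\log\det\frac{A(t_1)}{2\pi\e\kappa}.
\]
Put $c_\e=-\e\beta(t_1)-q_\e$. Then \eqref{early} and \eqref{nu} give
\begin{equation}\label{match}
\pm(w^\pm+c_\e-u)\ge-C\e\eta|\log\e|\qquad\text{for }t=t_1,\ |P|\le\rho .
\end{equation}

\medskip
\noindent{\bf Step 4: Through the critical temperature.}
Let $t_1\le t\le t_2$ and $\varphi=F^\pm+P\cdot V$. Denote by $\langle\cdot\rangle$ the average for the probability density proportional to $e^{-\varphi/\nu_\pm}$ on $K_r$. Let $\bar V$ and $\Gamma$ be its mean and covariance matrix, and put
\[
\Sigma=\langle|V-\bar V|^2\rangle,\qquad\Sigma_\perp=\langle|V_\perp-\bar V_\perp|^2\rangle .
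\]
Then $w^\pm_t=\langle S\rangle$, $\nabla w^\pm=\bar V$ and $\nabla^2w^\pm=-\Gamma/\nu_\pm$. On $K_r$ we have $\nabla^2S=Q+O(\delta)$ and $B=B_c+O(\delta)$. Expanding $S$ about $\bar V$, we find
\begin{equation}\label{res}
\Res[w^\pm]=\tr(M\Gamma)\pm\frac\eta\kappa\tr(B_c\Gamma)+O(\delta\Sigma),\qquad M=\frac Q2+\frac{B_c}\kappa .
\end{equation}
By \eqref{einstein}, the bilinear form $M$ vanishes on $N\times N$. Hence $|\tr(M\Gamma)|\le C\sqrt{\Sigma\,\Sigma_\perp}$.

To bound $\Sigma_\perp$, integrate by parts over the ball $|V_\perp|\le r$. This ball is convex and contains $\bar V_\perp$, so the boundary term is nonpositive and
\[
\big\langle(V_\perp-\bar V_\perp)\cdot\nabla\varphi\big\rangle\le d\,\nu_\pm .
\]
On $K_r$ we have $\nabla^2\varphi=A(t_c)+O(\delta)$, and so
\[
\nabla\varphi(V)=\nabla\varphi(\bar V)+A(t_c)(V_\perp-\bar V_\perp)+O(\delta|V-\bar V|).
\]
The constant term does not contribute to the average. Since $A(t_c)$ is positive definite on $N^\perp$, we get $c\Sigma_\perp\le C\e+C\delta\sqrt{\Sigma\,\Sigma_\perp}$. Therefore
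\[
\Sigma_\perp\le C\e+C\delta^2\Sigma .
\]

Insert this in \eqref{res}, and use $\tr(B_c\Gamma)\ge c\Sigma$ and $\delta\ll\eta$. This gives
\begin{equation}\label{key}
\pm\Res[w^\pm]\ge c\eta\Sigma-C\sqrt{\e\Sigma}\ge-C\e/\eta .
\end{equation}
No bound on $\Sigma$ has been used, so \eqref{key} also holds where phases coexist.

By \eqref{side}, \eqref{match} and \eqref{key}, we may compare $u$ on $[t_1,t_2]$ with
\[
w^\pm+c_\e\pm C\big[\e\eta|\log\e|+\e(t-t_1)/\eta\big].
\]
Here $(t-t_1)/\eta\le2\delta/\eta=2\eta$. Using \eqref{nu} again, we conclude that for $t_1\le t\le t_2$ and $|P|\le\rho$,
\begin{equation}\label{sandwich}
w^-_{\e\kappa}-C\e\eta|\log\e|\le u-c_\e\le w^+_{\e\kappa}+C\e\eta|\log\e| .
\end{equation}

\medskip
\noindent{\bf Step 5: Removing the localisation.}
Let $(t,P)\in\Omega_\sigma$, and consider the three integrals defining $W^\e_f$ and $w^\pm_{\e\kappa}$. By \eqref{lower}, outside a ball $|V|\le C_1\e^{\sigma/m}$ each phase exceeds its value at $V=0$ by at least $\e^\sigma$. This ball lies in $K_r$. Comparison with the ball $|V|\le\e$ shows that the exterior makes a relative contribution of at most $C\e^{-d}\exp(-\e^{\sigma-1}/\kappa)$ to each integral. Inside the ball the three phases differ by $O(|V|^p)=O(\e^2)$.

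Hence $w^\pm_{\e\kappa}=W^\e_f+O(\e^2)$ in $\Omega_\sigma$. Now \eqref{sandwich} gives \eqref{main} for any $\gamma<\sigma/(16mp)$. This proves part (a). \qed

\subsection*{Necessity of the Einstein relation}

Put $s=\e^{1/4}$ and $\mu=\e^{3/8}$, so that $s\mu^2=\e$. Take $f=\frac s2\Lambda V\cdot V$, where $\Lambda$ is a fixed positive definite matrix, small enough that $\|f\|_{C^2}\le s$. For $-1\le\tau\le0$ let $t=t_c+s\tau$ and
\[
v^\e(\tau,\xi)=\e^{-1}\big[\Phi^\e_f(t,\e^{5/8}\xi)-\Phi^\e_f(t_c,0)\big].
\]
Equation \eqref{pde} becomes
\begin{equation}\label{scaled}
v^\e_\tau=\mu^{-2}S(t,\mu\nabla v^\e)+\tr\big(B(t,\mu\nabla v^\e)\nabla^2v^\e\big).
\end{equation}

By hypothesis, we may compute the limit of $v^\e$ from \eqref{W}. Substitute $V=\mu\zeta+\sqrt\e\,y$, with $\zeta\in N$ and $y\in N^\perp$. Since $\mu^3\ll\e$, the phase divided by $\e$ tends to
\[
\tfrac12A(t_c)y\cdot y+\tfrac12(\Lambda+\tau Q)\zeta\cdot\zeta+\xi\cdot\zeta .
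\]
To justify the limit, note that $F\ge0$ and $F\ge c|V_\perp|^2-C|V|^3-Cs|V|^2$. A convex combination of these bounds gives $F+f\ge c\e(|y|^2+|\zeta|^2)$ for $|V|\le s$. For bounded $\xi$ we also have $|P\cdot V|\le C\e(|\zeta|+|y|)$. For $|V|\ge s$ the phase is at least $cs^3\gg\e$. By dominated convergence, $v^\e\to v-v(0,0)$ locally uniformly, where
\[
v(\tau,\xi)=-\kappa\log\int_N\exp\Big(-\frac{\frac12(\Lambda+\tau Q)\zeta\cdot\zeta+\xi\cdot\zeta}\kappa\Big)\,d\zeta .
\]

Fix $(\tau_0,\xi_0)$ with $-1<\tau_0<0$. The functions $v^\e-v\mp(|\tau-\tau_0|^4+|\xi-\xi_0|^4)$ have, respectively, a local maximum and a local minimum that tend to $(\tau_0,\xi_0)$. Evaluating \eqref{scaled} at these points and letting $\e\to0$ gives
\[
v_\tau=\tfrac12Q\nabla v\cdot\nabla v+\tr(B_c\nabla^2v).
\]
Direct differentiation, on the other hand, gives
\[
v_\tau=\tfrac12Q\nabla v\cdot\nabla v+\tfrac12\tr(Q\Gamma),\qquad\nabla^2v=-\Gamma/\kappa .
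\]
Here $\Gamma$ is $\kappa$ times the inverse of the form $\Lambda+\tau Q$ restricted to $N$, extended by zero on $N^\perp$. Thus $\tr(M\Gamma)=0$, with $M$ as in \eqref{res}. Letting $\tau\to0$ and varying $\Lambda$, we see that $M$ vanishes on $N\times N$. This proves part (b).

The last assertion of Theorem~\ref{thm2} follows from (C3) and $B_c>0$. \qed

\subsubsection*{Remark 2: Diffusion as a finite size effect}
Formula \eqref{W} is the potential per particle of a mean field system of $k_BT_c/(\e\kappa)$ particles, where $k_B$ is Boltzmann's constant. Under \eqref{einstein}, the whole matrix function $B$ therefore affects the critical region only through this one number and the constant $c_\e$.

\section{Universal profiles}\label{s5}

Let the critical point have corank one. Let $e$ be a unit vector spanning $N$, and put $\kappa=-2B_ce\cdot e/(Qe\cdot e)$. For small $z$, let $y(z)\perp e$ be the local minimiser of $y\mapsto h(t_c,V_c+ze+y)$. It is smooth, and $y(z)=O(z^2)$ because $A(t_c)e=0$. By (C2),
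\[
h\big(t_c,V_c+ze+y(z)\big)=a_cz^{2k}+O(z^{2k+1})
\]
for some $a_c>0$ and $k\ge2$. This is the singularity $A_{2k-1}$. Define the generalised Pearcey integral
\[
\Pi(x_1,\dots,x_{2k-2})=\int_\R\exp\Big(-\frac1\kappa\Big[a_c\zeta^{2k}+\sum_{j=1}^{2k-2}x_j\zeta^j\Big]\Big)\,d\zeta .
\]
Integrals of this type are familiar from mean field limit theorems \cite{EN}, and sections of them appear in \cite{Z1}.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem~\ref{thm2}, suppose that the corank is one. Put
\[
t=t_c+\e^{1-\frac1k}\tau,\qquad P=P_c(t)+\e^{1-\frac1{2k}}\xi,\qquad f(V)=\sum_{j=3}^{2k-2}\e^{1-\frac j{2k}}x_j\,\big(e\cdot(V-V_c)\big)^j ,
\]
and let $x_1=e\cdot\xi$ and $x_2=\frac\tau2Qe\cdot e$. Then, for every diffusion matrix $B$,
\begin{equation}\label{profile}
\nabla\Phi^\e_f(t,P)=V_c-\e^{\frac1{2k}}\,\kappa\,\frac{\partial\log\Pi}{\partial x_1}\;e+o\big(\e^{\frac1{2k}}\big),
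\end{equation}
locally uniformly in $\tau\in\R$, $\xi\in\R^d$ and $x_3,\dots,x_{2k-2}\in\R$.
\end{corollary}

\begin{proof}
Normalise as in Section~\ref{s4}. Since $\|f\|_{C^2}=O(\e^{1/k})$, Theorem~\ref{thm2}(a) applies with $\sigma=1/(2k)$. In \eqref{W}, the complement of a fixed small neighbourhood of $0$ contributes an exponentially small amount, by (C2). In that neighbourhood substitute
\[
V=ze+y(z)+\sqrt\e\,y',\qquad z=\e^{1/(2k)}\zeta,\qquad y'\perp e .
\]
The Jacobian is constant, and the phase divided by $\e$ tends to
\[
a_c\zeta^{2k}+\sum_{j=1}^{2k-2}x_j\zeta^j+\tfrac12A(t_c)y'\cdot y' .
\]
Moreover, $F(t_c,V)\ge c\e(\zeta^{2k}+|y'|^2)$, while
\[
|F(t,V)-F(t_c,V)|+|P\cdot V|+|f|\le C\e\big(1+\zeta^{2k-2}+|y'|+\e^{1-1/k}|y'|^2\big).
\]
By dominated convergence and \eqref{main}, $\e^{-1}\Phi^\e_f$ converges locally uniformly to $-\kappa\log\Pi$, after subtraction of a constant depending on $\e$.

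By Lemma~\ref{basic}(iii), these functions are concave in $\xi$. When concave functions converge to a differentiable limit, their gradients converge locally uniformly. Applying this along convergent sequences of the other parameters gives \eqref{profile}.
\end{proof}

\subsection*{Examples}

\noindent{\bf Simple fluids.} Let $d=1$. Suppose that $F_{VV}>0$ before $t_c$, that $F_{VV}(t_c,\cdot)$ has a zero of finite order at $V_c$, and that $S_{VV}(t_c,V_c)<0$. Then all the hypotheses hold. This includes the van der Waals, Redlich--Kwong and Dieterici gases. In particular, the Dieterici gas has a universal critical profile, although it violates the selection criterion at low temperature.

For $k=2$, formula \eqref{profile} is the Pearcey limit conjectured in \cite{DE} and used in \cite{Mo}, for the monotone data considered here. The equations $v_t+a(v)v_P=\e[b(v)v_{PP}+c(v)v_P^2]$ of \cite{DE} with $b>0$ take our form under the change of variable $V=g(v)$, where $g'>0$ and $(g'b)'=g'c$.

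\medskip
\noindent{\bf Multicritical points.} The cases $k\ge3$ describe the stable critical points in the higher singular sectors of \cite{DM}. At a tricritical point $k=3$. The order parameter then varies on the scale $\e^{1/6}$, the temperature on the scale $\e^{2/3}$ and the ordering field on the scale $\e^{5/6}$. The four variables $x_1,\dots,x_4$ form the full unfolding.

\medskip
\noindent{\bf A vector order parameter.} Let $F=\frac12(t_c-t)|V|^2+|V|^4$ on a ball in $\R^d$ centred at the origin, with $d\ge2$. Then $N=\R^d$ and $Q=-I$. The estimate \eqref{main} holds for some $\kappa$ if and only if $B_c$ is a multiple of the identity. So independence of the choice of diffusion is a property of corank one.

\section{Concluding remarks}\label{s6}

The correspondence between phase transitions and shocks does not rest on separability of the entropy. Globally, it holds exactly when the gap \eqref{gap} never decreases on cooling. Near a critical point of finite order, the diffusive equation of state is that of a finite mean field system exactly when the Einstein relation holds on the degenerate directions.

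Several questions remain. We have not identified the critical profile when \eqref{einstein} fails, or when $Q$ is degenerate on $N$. The exponent $\gamma$ in \eqref{main} is not optimised, and we do not obtain the sharp $O(\e^{1/2})$ remainder proposed in \cite{DE} for $k=2$. Entropies that depend on higher derivatives of $V$ lead to equations without a maximum principle and are not covered by our method.

\end{document}
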